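\documentclass[runningheads]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\SP}{\mathsf{SP}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Computing the Nucleolus of Weighted Cooperative Matching Games in $\tilde O(nm)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Nucleolus of Matching Games in $\tilde O(nm)$ Time}
\institute{}
\maketitle

\begin{abstract}
We compute the nucleolus of any weighted matching game with $n$ players and $m$ edges in expected time $O(n(m+n\log n)\log^4 n)$. The algorithm is combinatorial and strongly polynomial, and its output is always exact. Its running time is within a polylogarithmic factor of that of Gabow's algorithm for a single maximum weight matching.
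\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a group of carriers can save money by pairing up their routes, each with at most one partner. Choosing the pairs is a matching problem. Is it any harder to divide the savings fairly? The standard model for this question is the \emph{matching game}. It is given by a simple graph $G=(V,E)$ with $n$ nodes, $m$ edges and rational weights $w\ge 0$. The players are the nodes, and the \emph{value} $\nu(S)$ of a coalition $S\subseteq V$ is the largest weight of a matching in $G[S]$.

An \emph{allocation} is a vector $x\in\R^V_{\ge0}$ with $x(V)=\nu(V)$, where $x(S):=\sum_{v\in S}x_v$. The \emph{excess} of $S$ is $x(S)-\nu(S)$. The allocations with no negative excess form the \emph{core}, and those that maximize the smallest excess form the \emph{leastcore}. Schmeidler's \emph{nucleolus}~\cite{Sch69} is the unique allocation whose list of excesses, sorted in non-decreasing order, is lexicographically largest. The coalitions $\varnothing$ and $V$ always have excess zero, so keeping them in the list does not affect the nucleolus, and we keep them. Appendix~\ref{app:example} works through a small instance.

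K\"onemann, Pashkovich and Toth~\cite{KPT} proved that the nucleolus of every matching game can be computed in polynomial time. Their algorithm uses the ellipsoid method and a sequence of up to $n$ linear programs, and they asked for a combinatorial one. Our main result is a combinatorial algorithm that costs little more than finding the matching. We count arithmetic operations and comparisons, and write
\[
\SP:=m+n\log n
\]
for the cost of one run of Dijkstra's algorithm with Fibonacci heaps~\cite{FT87}.

\begin{theorem}\label{th:main}
The nucleolus of a weighted matching game can be computed exactly by a strongly polynomial Las Vegas algorithm in expected time $O(n\,\SP\log^4 n)$. If the core is non-empty, it can be computed deterministically in time $O(n\,\SP)$.
\end{theorem}

For graphs without isolated nodes the first bound is $\tilde O(nm)$, which is at most $\tilde O(n^3)$. The entries of the nucleolus add up to $\nu(V)$, so any algorithm for it also finds the weight of a maximum weight matching. The best strongly polynomial bound for that task on general graphs that we know from the literature is Gabow's $O(n\,\SP)$~\cite{Gab18}. Theorem~\ref{th:main} falls short of this benchmark by a factor $\log^4n$, and by using random bits in one subroutine.

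The proof has three parts. In Section~\ref{sec:leastcore} we describe the leastcore deterministically in time $O(n\,\SP\log n)$. We use a primal-dual algorithm for random matchings that leave every node exposed with probability at least $\mu>0$. Because $\mu$ is positive, a search never has to continue past the shrinking or expansion of a blossom, and so it is a plain shortest path computation. In Section~\ref{sec:nucleolus} we replace the sequence of linear programs by two minimum-balance problems and one equation $h(\lambda)=T$, where $h$ is the value of a parametric minimum cost flow. In Section~\ref{sec:root} we solve this equation. The function $h$ may have many breakpoints, so we cannot afford to follow it, and bisection alone is not strongly polynomial. Instead we delete arcs in rounds, guided by randomly chosen cycles. The rounds make the cycles that matter longer, and the longer these are, the cheaper it is to evaluate $h$ again.

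\subsection{Related Work}

The complexity of the nucleolus of matching games was raised in~\cite{FKFH98}; see~\cite{BBJ23} for a survey. Solymosi and Raghavan~\cite{SR94} gave an $O(n^4)$ algorithm for bipartite graphs, and Bir\'o, Kern and Paulusma~\cite{BKP12} obtained the same bound whenever the core is non-empty. For unit weights, Kern and Paulusma~\cite{KP03} gave a polynomial algorithm and Hardwick~\cite{Har17} a combinatorial $O(n^4)$ algorithm. Theorem~\ref{th:main} improves on each of these $O(n^4)$ bounds. More recently, Ebert and Ellerbrock~\cite{EE26} reduced the separation problems that arise in nucleolus computation to optimization outside a linear subspace. Aziz and Cs\'aji~\cite{AC26} gave a combinatorial polynomial algorithm for the \emph{nucleon}, a multiplicative relative of the nucleolus, and list the corresponding question for the nucleolus as open.

The closest work is~\cite{KPT}. Two structural facts come from there: leastcore allocations differ by a constant on each maximal blossom, and the later stages of the computation need only constraints for single nodes and edges. We prove them again in the form we need (Lemmas~\ref{lem:face} and~\ref{lem:forms}). Our searches adapt Edmonds' algorithm~\cite{Edm65}, with capacity scaling as in~\cite{EK72}. Writing two-variable constraints as differences of signed copies is standard, and~\cite{AC26} combines it with minimum cost flows to handle a prescribed total. Parametric flow problems are usually attacked by Megiddo's search~\cite{Meg79} or by Newton's method~\cite{Rad92}. Section~\ref{sec:root} takes another route, which borrows arc fixing from Tardos~\cite{Tar85}, region growing from~\cite{Awe85,LR99}, and a perturbation argument in the spirit of the isolation lemma~\cite{MVV87} and of exponential shifts~\cite{MPX13}. Measuring progress by girth recalls~\cite{FGT16}.

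\subsection{Leastcore and a Lagrangian Relaxation}

For a matching $M$ let $x(M):=x(V(M))$. For $x\ge0$ the smallest excess is $-f(x)$, where
\[
f(x):=\max\{w(M)-x(M): M\text{ is a matching in }G\}\ \ge 0 .
\]
For $\mu\in[0,1]$ define
\[
L_\mu(x):=f(x)+(1-\mu)\,x(V),\qquad X_\mu:=\operatorname*{arg\,min}_{x\ge0}L_\mu(x).
\]
On allocations, $L_\mu$ and $f$ differ by a constant. Hence, if $X_\mu$ contains an allocation, then the leastcore is exactly the set of allocations in $X_\mu$. We compute $\nu(V)$ at the outset with Gabow's algorithm.

\subsection{Improving Directions and Balanced Potentials}

In place of Maschler's scheme we use a local test, which is a form of Kohlberg's criterion~\cite{Koh71}. Fix a finite list of affine functions and a point $x$. A direction $d$ \emph{changes} a function $\varphi$ if $\varphi(x+d)\ne\varphi(x)$. We call $d$ \emph{improving at $x$} if it changes some function, and it increases every changed function whose value at $x$ is least among the changed functions.

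\begin{lemma}\label{lem:lex}
If $d$ changes some function and is not improving at $x$, then the sorted list of values at $x$ is lexicographically larger than the one at $x+d$.
\end{lemma}
\begin{proof}
Deleting common entries from two lists does not affect their order, so delete the unchanged functions. The least remaining value is smaller at $x+d$ than at $x$. \qed
\end{proof}

Let $(N,A)$ be a digraph with arc costs $c$. A \emph{potential} is a vector $\pi\in\R^N$, and the \emph{reduced cost} of $a=(u,v)$ is $r_a(\pi):=c_a-\pi(u)+\pi(v)$. We call $\pi$ \emph{balanced} if, for every $\varnothing\ne Z\subsetneq N$, the least reduced cost of an arc leaving $Z$ equals that of an arc entering $Z$.

\begin{theorem}[Young, Tarjan and Orlin~\cite{YTO91}]\label{th:yto}
A strongly connected digraph with $n$ nodes and $m$ arcs has a balanced potential, and one can be found in time $O(n\,\SP)$.
\end{theorem}

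At a balanced potential, no direction $d$ is improving for the reduced costs. Indeed, let $a$ be a changed arc of least reduced cost, and let $Z=\{v:d(v)>\theta\}$ separate its ends. Every arc crossing $Z$ is changed, so some arc leaving $Z$ has the same reduced cost as $a$, and $d$ decreases it. By Lemma~\ref{lem:lex}, a balanced potential therefore also maximizes the least reduced cost.

\section{Computing the Leastcore}\label{sec:leastcore}

\subsection{Blossoms and States}

Every singleton is a \emph{trivial blossom}. If an odd number $k\ge3$ of disjoint blossoms are joined in a cycle by $k$ edges of $G$, then their union is a \emph{blossom}, with these $k$ blossoms as its \emph{children} and these $k$ edges as its \emph{cycle edges}. We maintain a partition $\cB$ of $V$ into blossoms, and write $\cL$ for the family of all non-trivial blossoms used in building it. An edge is \emph{outer} if it joins different members of $\cB$. The outer edges form the multigraph $G/\cB$. By the usual induction, for each $B\in\cB$ and $v\in B$ there is a matching $M_{B,v}$ of cycle edges that covers exactly $B\setminus\{v\}$ and has $(|B'|-1)/2$ edges inside each $B'\in\cL$ with $B'\subseteq B$.

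For $x\in\R^V$ and $z\in\R^{\cL}$, define the \emph{slack} of $e=uv$ and the number $\zeta(z)$ by
\[
s_e:=x_u+x_v+\sum_{B\in\cL:\,u,v\in B}z_B-w_e,\qquad \zeta(z):=\sum_{B\in\cL}z_B\frac{|B|-1}{2}.
\]
Summing slacks shows that for every coalition $S$ and every matching $M$ in $G[S]$,
\begin{equation}\label{eq:identity}
x(S)-w(M)+\zeta(z)=x(S\setminus V(M))+\sum_{e\in M}s_e+\sum_{B\in\cL}z_B\Big(\frac{|B|-1}{2}-|M\cap E(B)|\Big).
\end{equation}

Let $q\ge a\ge1$ be integers. A \emph{$(q,a)$-state} consists of $\cB,\cL,x,z$ as above, a vector $p\ge0$ on the outer edges, and an integer vector $\xi\in\mathbb{Z}^V$, subject to the following conditions. Here $H$ is the subgraph of $G/\cB$ on all of $\cB$ formed by the edges with $p_e>0$.
\begin{enumerate}[(S1)]
\item $x,z,s\ge0$, and $s_e=0$ for all cycle edges and all edges of $H$.
\item $\xi_v\ge a$ for all $v\in V$, and $\xi(B)+p(\delta(B))=q$ for all $B\in\cB$.
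\item Each component of $H$ contains at most one cycle. Each cycle $C$ of $H$ is odd and satisfies $p(C)<q(|C|-1)/2$.
\end{enumerate}
One should think of $\xi_v/q$ as the probability that $v$ is exposed. Solving (S2) from the leaves inwards shows that $p$ is integral off the cycles of $H$ and half-integral on them. The \emph{surplus} of a state is $\sum_{v:\,x_v>0}(\xi_v-a)$, and the state is \emph{settled} if its surplus is zero.

\begin{lemma}\label{lem:search}
Given a $(q,a)$-state that is not settled, a $(q,a)$-state of smaller surplus can be found in time $O(\SP)$.
\end{lemma}
\begin{proof}
Choose $r\in V$ with $x_r>0$ and $\xi_r>a$, and let $R\in\cB$ contain $r$. Let $P$ be a path in $G/\cB$ starting at $R$. To \emph{push along $P$} is to add $+1,-1,+1,\dots$ to $p$ on its successive edges. If an odd cycle $C$ meets $P$ only in its last node, then to \emph{push into $C$} is to push along $P$ and continue the alternation once around $C$ with steps of $\frac12$. The latter operation raises $p(\delta(R))$ by one, preserves $p(\delta(B))$ for $B\neq R$, and changes $p(C)$ by $\frac12$ or $-\frac12$ according as $P$ has even or odd length.

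If the component of $H$ containing $R$ has a cycle, push into that cycle. Otherwise this component is the initial search tree $\cT$, rooted at $R$. Nodes of $\cT$ are \emph{even} or \emph{odd} according to their depth. At unit rate, decrease $x$ inside even nodes and increase it inside odd nodes. At rate two, increase $z_B$ for even nodes $B\in\cL$ and decrease it for odd ones. This preserves the slacks of the edges of $\cT$, the edges of $H$, and all edges that are not outer. Interrupt the change as soon as one of the following holds.
\begin{enumerate}[(a)]
\item An edge of slack zero joins an even node to a component $K$ of $H$ outside $\cT$. If $K$ is a tree, attach it to $\cT$ by this edge and continue. Otherwise push through this edge into the cycle of $K$.
\item An edge of slack zero joins two different even nodes. Push into the odd cycle that it closes in $\cT$.
\item An even node contains $v$ with $x_v=0$. Push along the path to this node and increase $\xi_v$ by one.
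\item An odd node contains $v$ with $\xi_v>a$. Push along the path to this node and decrease $\xi_v$ by one.
\item An odd node $B\in\cL$ has $z_B=0$. Let $C$ be its cycle, with children $B_i$. The integers $\alpha_i:=\xi(B_i)+p(\delta(B_i))$ are positive and sum to $q$. Replace $B$ by its children, and define $p$ on $C$ as $\sum_i\alpha_i\chi_i$, where $\chi_i$ is the incidence vector of the perfect matching of $C-B_i$. Then (S2) holds for the children, $p\ge1$ on $C$, and $p(C)=q(|C|-1)/2$. Push into $C$.
\end{enumerate}
The search ends with its first push, after which we decrease $\xi_r$ by one. Some push occurs, at the latest when $x_r$ reaches zero.

The events protect (S1), and the adjustments of $\xi$ restore the equations of (S2). Every edge of $\cT$ from an odd parent to an even child belongs to $H$. So an edge that loses $1$ lies in $H$ and on none of its cycles, and an edge that loses $\frac12$ has a positive half-integral value. Hence $p\ge0$. The components of $H$ involved in the search are now contained in a graph with at most one cycle $C$, which is odd.

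It remains to check the inequality for $C$. If $C$ was a cycle of $H$ before, then the inequality had room at least $\frac12$, so it still holds weakly. In case (b), the path obtained from $C$ by omitting the new edge has a vertex cover of $(|C|-1)/2$ nodes, each with $p(\delta(B))\le q-1$. Hence the inequality is strict even after the push. In case (e) the push lowers $p(C)$, so it is again strict. Finally, if $C$ lies in the new $H$ and $p(C)=q(|C|-1)/2$, shrink it to a new blossom $B$ with $z_B=0$. Then $\xi(B)+p(\delta(B))=q|C|-2p(C)=q$, and we have a state.

The vector $x$ grows only inside odd nodes, where $\xi_v=a$ by (d). The vector $\xi$ grows only where $x_v=0$. Either $\xi_r$ has dropped or $x_r=0$. So the surplus has decreased.

The partition $\cB$ does not change before the push. We therefore keep the times of the events (a) in a Fibonacci heap indexed by $\cB$, as in Dijkstra's algorithm, and keep only the earliest time of the other events. Each edge is scanned at most twice, and the total time is $O(\SP)$. \qed
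\end{proof}

\begin{lemma}\label{lem:scaling}
A settled $(q,a)$-state can be turned into a settled $(q',a')$-state in time $O(n\,\SP)$ whenever $q'\in\{2q,2q+1\}$ and $a'\in\{2a-1,2a\}$. For $q\ge2a\ge2$, a settled $(q,a)$-state can be found in time $O(n\,\SP\log q)$.
\end{lemma}
\begin{proof}
Double $p$ and $\xi$. If $q'=2q+1$, also add one to $\xi_v$ for one node $v$ of each $B\in\cB$. This gives a $(q',a')$-state of surplus at most $2n$, and Lemma~\ref{lem:search} settles it.

Trivial blossoms, $p=0$, $\xi\equiv1$ and $x\equiv\max_e w_e$ form a settled $(1,1)$-state. Starting there, pass through the pairs $(\lfloor q/2^j\rfloor,\lceil a/2^j\rceil)$ for $j=\lfloor\log_2q\rfloor,\dots,0$. \qed
\end{proof}

\subsection{Description of the Minimizers}

Fix a settled $(q,a)$-state with $\mu:=a/q\le\frac12$. For $t\in\R^{\cB}$ define
\[
x^t_v:=x_v+t_B\quad(v\in B\in\cB),\qquad z^t_B:=z_B-2t_B\quad(B\in\cB\cap\cL),
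\]
and $z^t_B:=z_B$ for all other $B\in\cL$. Let $s^t$ be the resulting slacks; only those of outer edges depend on $t$. The \emph{basic forms} are the affine functions
\[
x^t_v\quad(v\in V),\qquad s^t_e\quad(e\text{ outer}),\qquad z^t_B\quad(B\in\cB\cap\cL).
\]
The forms $s^t_e$ with $p_e>0$ and $x^t_v$ with $\xi_v>a$ are \emph{pinned}. Let $Q$ be the set of all $t$ at which every basic form is non-negative and every pinned form is zero. Since the state is settled, $0\in Q$.

A \emph{lift} of a matching $K$ of $G/\cB$ is a matching $K\cup\bigcup_{B\in\cB}M_{B,v_B}$ of $G$. Here $v_B$ is the end of $K$ in $B$ if $K$ covers $B$, and is arbitrary otherwise. For a lift $M$ and $S=V(M)$, the right-hand side of~\eqref{eq:identity} at $(x^t,z^t)$ equals $\sum_{e\in K}s_e^t$. It follows that
\begin{equation}\label{eq:witness}
\text{each basic form is the right-hand side of~\eqref{eq:identity} at $(x^t,z^t)$ for some fixed pair $(S,M)$.}
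\end{equation}
For $s^t_e$, take a lift of $\{e\}$. For $x^t_v$, take a lift of $\varnothing$ exposing $v$, and add $v$ to $S$. For $z^t_B$, take a lift of $\varnothing$, and delete one cycle edge of $B$ together with its ends.

\begin{lemma}\label{lem:face}
We have $X_\mu=\{x^t:t\in Q\}$, and $f(x^t)=\zeta(z^t)$ for all $t\in Q$.
\end{lemma}
\begin{proof}
The vector $p/q$ strictly satisfies the non-negativity, degree and cycle constraints of $H$. These constraints describe the matching polytope of $H$ (Appendix~\ref{app:proofs}). So there is a random matching $K$ of $H$ with mean $p/q$ in which every matching of $H$ has positive probability. It misses $B$ with probability $\xi(B)/q$. In that case choose $v_B=v$ with probability $\xi_v/\xi(B)$, independently for different $B$. The resulting lift $M$ exposes each $v$ with probability $\xi_v/q$. For every $x'\ge0$ we get
\[
L_\mu(x')\ \ge\ \Ex[w(M)-x'(M)]+(1-\mu)x'(V)\ =\ \Ex[w(M)]+\sum_v(\xi_v/q-\mu)x'_v\ \ge\ \Ex[w(M)].
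\]
Equality holds throughout if and only if every lift of a matching of $H$ attains $f(x')$, and $x'_v=0$ whenever $\xi_v>a$. For $t\in Q$, identity~\eqref{eq:identity} shows that $f(x^t)=\zeta(z^t)$ and that both conditions hold. So $x^t\in X_\mu$.

Conversely, let $x'\in X_\mu$, so that both conditions hold. Two lifts of $\varnothing$ that differ only in the choice of $v_B$ both attain $f(x)$ and both attain $f(x')$. Hence $x'-x$ is constant on $B$, and $x'=x^t$ for some $t$. A lift of $\varnothing$ gives $f(x^t)=\zeta(z^t)$. The left-hand side of~\eqref{eq:identity} is then always non-negative, and by~\eqref{eq:witness} so is every basic form. A lift of a single edge $e$ of $H$ gives $s^t_e=0$. Thus $t\in Q$. \qed
\end{proof}

\subsection{Description of the Leastcore}

The function $\gamma(\mu):=\min_{x\ge0}L_\mu(x)$ on $[0,1]$ is the value of a parametric linear program. It is concave and piecewise linear with rational breakpoints. For $x\in X_\mu$, the line $\mu'\mapsto L_{\mu'}(x)$ has slope $-x(V)$ and supports $\gamma$ at $\mu$. At a breakpoint, $x(V)$ is not constant on $X_\mu$. If $\mu\in(0,1)$ is not a breakpoint, then $X_\mu\subseteq X_{\mu'}$ for all $\mu'$ in the closed linear piece containing $\mu$.

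\begin{lemma}\label{lem:breakpoints}
Every breakpoint $\mu\in(0,\frac12]$ of $\gamma$ is a fraction with denominator at most $n$.
\end{lemma}
\begin{proof}
Take a settled $(q,a)$-state with $a/q=\mu$. By Lemma~\ref{lem:face} there are $t\in Q$ and a component $K$ of $H$ with $\sum_{B\in K}|B|\,t_B\ne0$. We have $t_B+t_{B'}=0$ along the edges of $H$. So $t$ vanishes nowhere on $K$, the component $K$ is bipartite, and $\xi_v=a$ throughout $K$. Let its two sides have $k_1$ and $k_2$ blossoms, containing $n_1$ and $n_2$ nodes of $G$. Then $n_1\ne n_2$. Summing (S2) over each side gives $qk_1-an_1=qk_2-an_2$, so $\mu=(k_1-k_2)/(n_1-n_2)$. \qed
\end{proof}

\begin{theorem}\label{th:leastcore}
In deterministic time $O(n\,\SP\log n)$ one can find a settled state with $a/q\le\frac12$ for which the leastcore equals $\{x^t: t\in Q,\ x^t(V)=\nu(V)\}$. If the core is non-empty, the time is $O(n\,\SP)$, and every $t\in Q$ satisfies the equation.
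\end{theorem}
\begin{proof}
By Lemma~\ref{lem:face} it suffices to find a settled state for which $X_\mu$ contains an allocation. First compute a settled $(2,1)$-state. By (S2) it has no non-trivial blossom, so every $x\in X_{1/2}$ has $f(x)=0$ and hence $x(V)\ge\nu(V)$. If the core is non-empty, then $\gamma(\frac12)\le\nu(V)/2$, so equality holds for all $x\in X_{1/2}$ and we are done. At the other end, $L_0(x)\ge\nu(V)=L_0(0)$ for all $x\ge0$. So $0\in X_0$, and every $x\in X_0$ has $x(V)\le\nu(V)$.

Now bisect, stopping if a computed state ever has $x(V)=\nu(V)$. We keep an interval $[\mu^-,\mu^+]=[(a-1)/q,\,a/q]$, a settled $(q,a)$-state whose vector $x^+$ has $x^+(V)>\nu(V)$, and a point $x^-\in X_{\mu^-}$ with $x^-(V)\le\nu(V)$. By Lemma~\ref{lem:scaling}, settled states for the midpoint $(2q,2a-1)$ and for $(2q,2a)$ cost $O(n\,\SP)$. We halve the interval until $q>n^2$.

At this point $\mu^->0$, since otherwise Lemma~\ref{lem:breakpoints} would give $x^+\in X_0$. As $x^-(V)<x^+(V)$, the interval contains a breakpoint $\mu$. It is the only fraction there with denominator at most $n$, so we can find it by trying all denominators. Both $x^-$ and $x^+$ lie in $X_\mu$, and a convex combination of them is an allocation. Lemma~\ref{lem:scaling} gives a settled state for $\mu$. \qed
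\end{proof}

\section{Computing the Nucleolus}\label{sec:nucleolus}

Fix the state of Theorem~\ref{th:leastcore}, and let $Q^*:=\{t\in Q:x^t(V)=\nu(V)\}$.

\begin{lemma}\label{lem:forms}
Let $t^*\in Q^*$, and suppose that no direction $t-t^*$ with $t\in Q^*$ is improving at $t^*$ for the basic forms. Then $x^{t^*}$ is the nucleolus.
\end{lemma}
\begin{proof}
The nucleolus lies in the leastcore, so it suffices to compare $x^{t^*}$ with $x^t$ for $t\in Q^*\setminus\{t^*\}$. By Lemma~\ref{lem:face}, $\zeta(z^t)$ takes a single value $\zeta$ on $Q^*$. Let $\rho$ be the least value at $t^*$ of a basic form changed by $t-t^*$.

Consider a coalition $S$ with $x^t(S)\ne x^{t^*}(S)$, and apply~\eqref{eq:identity} to a maximum weight matching of $G[S]$. The right-hand side is a non-negative constant plus a non-negative integer combination of basic forms. One of these forms is changed. So the excess of $S$ at $x^{t^*}$ is at least $\rho-\zeta$.

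By hypothesis some basic form $\varphi$ has $\varphi(t)<\varphi(t^*)=\rho$. Take $(S,M)$ for $\varphi$ from~\eqref{eq:witness}. Then $x^t(S)\ne x^{t^*}(S)$, and
\[
x^t(S)-\nu(S)\le x^t(S)-w(M)=\varphi(t)-\zeta<\rho-\zeta .
\]
So $x^t-x^{t^*}$ is not improving for the excesses, and Lemma~\ref{lem:lex} applies. \qed
\end{proof}

To find $t^*$ we extend Theorem~\ref{th:yto} by one linear equation. A \emph{network} is a strongly connected digraph $(N,A)$ with at most $n\geq 2$ nodes and $m=O(n^2)$ arcs, with rational costs $c$ and a vector $b\in\mathbb{Z}^N$ such that $b(N)=0$ and $b^+(N)\le n$. Here $b^+$ is the positive part of $b$.

\begin{theorem}\label{th:balance}
Suppose that a network has a potential $\pi$ with $r(\pi)\ge0$ and $b\cdot\pi=T$, for a given $T$. In expected time $O(n\,\SP\log^4n)$ one can find such a potential at which no direction $d$ with $b\cdot d=0$ is improving for the reduced costs.
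\end{theorem}

\begin{proof}[of Theorem~\ref{th:main}]
Take a node $o$ and two nodes $B^+,B^-$ for each $B\in\cB$. Represent $t$ by the potential $\pi_t(B^\pm):=\pm t_B$, $\pi_t(o):=0$. Introduce the following arcs.
\begin{itemize}
\item For $v\in B$, the arcs $(o,B^+)$ and $(B^-,o)$, of cost $x_v$.
\item For an outer edge $e$ joining $B$ and $B'$, the arcs $(B^-,B'^+)$ and $(B'^-,B^+)$, of cost $s_e$.
\item For $B\in\cB\cap\cL$, the arc $(B^+,B^-)$, of cost $z_B$.
\end{itemize}
The reduced costs at $\pi_t$ are the basic forms. With $b(B^\pm):=\pm|B|$, $b(o):=0$ and $T:=2(\nu(V)-x(V))$, the equation $x^t(V)=\nu(V)$ becomes $b\cdot\pi_t=T$. The arcs of pinned forms have cost zero. We enforce their equations by contracting them, adding up $b$ accordingly.

The contracted digraph is strongly connected. Indeed, $o$ reaches each $B^+$, and each $B^-$ reaches $o$. If $B$ is non-trivial, there is an arc $(B^+,B^-)$. If $B=\{v\}$ and $\xi_v>a$, then $B^+$ and $B^-$ are identified with $o$. If $B=\{v\}$ and $\xi_v=a<q$, then $B$ has a neighbour $B'$ in $H$, and $B^\pm$ is identified with $B'^\mp$. So we have a network with $O(n)$ nodes and $O(n+m)$ arcs. Let $\pi$ be given by Theorem~\ref{th:balance}, normalized so that $\pi(o)=0$.

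Its mirror image $\bar\pi(B^\pm):=-\pi(B^\mp)$, $\bar\pi(o):=0$ is also a potential of the contracted digraph. It satisfies $b\cdot\bar\pi=T$, and its reduced costs are a permutation of those of $\pi$. By Lemma~\ref{lem:lex}, $\bar\pi-\pi$ changes no reduced cost, so $\bar\pi=\pi$. Hence $\pi=\pi_{t^*}$ for some $t^*\in Q^*$, and $x^{t^*}$ is the nucleolus by Lemma~\ref{lem:forms}.

If the core is non-empty, then $Q^*=Q$, and the same argument works with Theorem~\ref{th:yto} in place of Theorem~\ref{th:balance}. The sizes of the numbers are bounded in Appendix~\ref{app:proofs}. \qed
\end{proof}

We prove Theorem~\ref{th:balance} using flows. A \emph{$b$-flow} is a vector $y\in\R^A_{\ge0}$ whose outflow minus inflow at each node $v$ is $b(v)$. Write $|y|:=\sum_ay_a$. By duality, the least cost of a $b$-flow is $\max\{b\cdot\pi:r(\pi)\ge0\}$. Given a potential with $r(\pi)\ge0$, the successive shortest path algorithm~\cite{EK72} finds an optimal integral flow and an optimal potential with at most $n$ runs of Dijkstra's algorithm. This flow has $|y|\le n^2$.

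\begin{theorem}\label{th:root}
Consider a loopless network with $b\ne0$, and a number $\bar\lambda\le\min_ac_a$. For $\lambda\le\bar\lambda$ let $h(\lambda)$ be the least cost of a $b$-flow under the costs $c_a-\lambda$. Given $T\ge h(\bar\lambda)$, the unique $\lambda^*\le\bar\lambda$ with $h(\lambda^*)=T$ can be found in expected time $O(n\,\SP\log^4n)$.
\end{theorem}

Theorem~\ref{th:root} is proved in Section~\ref{sec:root}.

\begin{proof}[of Theorem~\ref{th:balance}]
Let $\pi^\circ$ be balanced and let $r^\circ:=r(\pi^\circ)$. Then $r^\circ\ge0$. If $b\cdot\pi^\circ=T$, we are done. Otherwise, after negating $b$ and $T$ if necessary, $b\cdot\pi^\circ<T$. For $\lambda\ge0$ put
\[
P(\lambda):=\{\pi: r_a(\pi)\ge\min(\lambda,r^\circ_a)\text{ for all }a\in A\},\qquad \val(\lambda):=\max_{\pi\in P(\lambda)}b\cdot\pi .
\]
We have
\begin{equation}\label{eq:frozen}
r_a(\pi)=r_a^\circ\qquad\text{whenever }\pi\in P(\lambda)\text{ and }r^\circ_a\le\lambda,
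\end{equation}
since otherwise $\pi-\pi^\circ$ would be improving at $\pi^\circ$. Thus $\val(0)\ge T$, while $\val(\max_ar^\circ_a)=b\cdot\pi^\circ<T$.

Each value of $\val$ is a minimum cost flow problem with the non-negative costs $\max(r_a^\circ-\lambda,0)$. A binary search therefore finds, in time $O(n\,\SP\log n)$, consecutive elements $\lambda'<\bar\lambda$ of $\{0\}\cup\{r^\circ_a:a\in A\}$ with $\val(\lambda')\ge T>\val(\bar\lambda)$. Contract the arcs with $r^\circ_a\le\lambda'$, delete loops, and give the other arcs the costs $r^\circ_a$. By~\eqref{eq:frozen}, $\val(\lambda)=b\cdot\pi^\circ+h(\lambda)$ on $[\lambda',\bar\lambda]$, where $h$ refers to this contracted network. Its vector $b$ is non-zero because $\val$ is not constant there. So Theorem~\ref{th:root} yields $\lambda^*$ with $\val(\lambda^*)=T$.

Return to the original network, and compute an optimal potential $\pi^1$ and an optimal flow $y$ for $\val(\lambda^*)$. Let $A_0:=\supp(y)\cup\{a:r^\circ_a\le\lambda^*\}$. By~\eqref{eq:frozen} and complementary slackness, a potential in $P(\lambda^*)$ is optimal if and only if it agrees with $\pi^1$ in the reduced costs of $A_0$. Contract $A_0$, use the costs $r(\pi^1)$, and delete loops. Add a balanced potential of this digraph to $\pi^1$, and call the sum $\pi^*$. The surviving arcs have reduced cost at least $\lambda^*$ at $\pi^1$, and hence also at $\pi^*$. So $\pi^*\in P(\lambda^*)$ and $b\cdot\pi^*=T$.

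Suppose that $d$ is improving at $\pi^*$ and $b\cdot d=0$. Let $\rho$ be the least reduced cost at $\pi^*$ of an arc changed by $d$.

\textbf{Case 1:} $\rho<\lambda^*$. By~\eqref{eq:frozen}, the same arcs have reduced cost below $\lambda^*$ at $\pi^*$ and at $\pi^\circ$, with the same values. So $d$ is improving at $\pi^\circ$, a contradiction.

\textbf{Case 2:} $\rho\ge\lambda^*$. Every constraint of $P(\lambda^*)$ that is tight at $\pi^*$ belongs to an arc of reduced cost at most $\lambda^*$, so $d$ does not decrease it. For small $\tau>0$, the potential $\pi^*+\tau d$ is therefore in $P(\lambda^*)$, and it is optimal. So $d$ changes no arc of $A_0$. It is then improving at a balanced potential of the contracted digraph, again a contradiction. \qed
\end{proof}

\section{Solving the Parametric Flow Problem}\label{sec:root}

This section proves Theorem~\ref{th:root}. For $F\subseteq A$ supporting a $b$-flow, let $h_F(\lambda)$ be the least cost of a $b$-flow on $F$ under the costs $c_a-\lambda$. We consider $\lambda\le\bar\lambda$, or any $\lambda$ if $F$ is acyclic. An \emph{evaluation} computes $h_F(\lambda)$, an optimal integral flow $y$ with $|y|\le n^2$, and an optimal potential. It takes time $O(n\,\SP)$. Every $b$-flow has $|y|\ge1$, so
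\begin{equation}\label{eq:slope}
\lambda'-\lambda\ \le\ h_F(\lambda)-h_F(\lambda')\ \le\ n^2(\lambda'-\lambda)\qquad\text{for }\lambda<\lambda'.
\end{equation}
In particular, $\lambda^*$ exists and is unique.

For the analysis only, fix an optimal integral flow $y^*$ with $|y^*|\le n^2$ and an optimal potential $\pi^*$ for $h(\lambda^*)$. For $a=(u,v)$ put
\[
\sigma_a:=c_a-\lambda^*-\pi^*(u)+\pi^*(v)\ge0 .
\]
At $\lambda^*$, any $b$-flow $y$ costs $T+\sum_a\sigma_ay_a$. The algorithm shrinks a set $F$, initially $A$, that always contains $\supp(y^*)$. Hence $h_F(\lambda^*)=T$, and one evaluation compares any $\lambda$ with $\lambda^*$. The algorithm stops as soon as an evaluation returns $T$.

\subsection{Pruning}

\begin{lemma}\label{lem:prune}
Given $\lambda_0$, with $O(\log n)$ evaluations and $O(m+n)$ further time one can either find $\lambda^*$, or find $F'$ with $\supp(y^*)\subseteq F'\subseteq F$ and
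\[
\sigma_a<|\lambda_0-\lambda^*|/n^2\qquad\text{for all }a\in F'.
\]
The flow and potential of the last evaluation are also optimal for $F'$.
\end{lemma}
We call this step \emph{pruning at $\lambda_0$}.
\begin{proof}
Let $\Delta:=|h_F(\lambda_0)-T|>0$. By~\eqref{eq:slope}, $\Delta/n^2\le|\lambda_0-\lambda^*|\le\Delta$. Bisection finds $\lambda_1$ with $|\lambda_1-\lambda^*|\le\eta:=\Delta/(5n^7)$. Evaluate at $\lambda_1$, obtaining a flow $y$ and reduced costs $r\ge0$. Put $\theta:=2n^2\eta$. Let $R$ be the digraph of the arcs $a\in F$ with $r_a\le\theta$ and the reverses of the arcs in $\supp(y)$. Let $F'$ be the set of arcs of $F$ that lie on a directed cycle of $R$. It is found from the strong components of $R$, and it contains $\supp(y)$.

At $\lambda_1$ the flow $y^*$ costs at most $T+n^2\eta\le h_F(\lambda_1)+\theta$. So $\sum_ar_ay^*_a\le\theta$, and by integrality $r_a\le\theta$ on $\supp(y^*)$. Thus $y^*-y$ is a circulation in $R$, and $\supp(y^*)\subseteq F'$.

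Let $a\in F'$. If $y_a>0$, put $y':=y$. Otherwise obtain $y'$ from $y$ by sending one unit around a simple cycle of $R$ through $a$. Then $y'_a\ge1$ and $|y'|\le2n^2$, and at $\lambda_1$ the flow $y'$ costs at most $h_F(\lambda_1)+n\theta$. At $\lambda^*$ it costs at most $T+n^2\eta+n\theta+2n^2\eta\le T+4n^3\eta$. Therefore $\sigma_a\le4n^3\eta<\Delta/n^4\le|\lambda_0-\lambda^*|/n^2$. \qed
\end{proof}

\begin{lemma}\label{lem:paths}
In expected time $O(n\,\SP\log^2n)$ one can either find $\lambda^*$, or shrink $F$ to an acyclic set $F_0$ in which any two directed paths with the same ends have the same number of arcs.
\end{lemma}
\begin{proof}
First prune at $\bar\lambda$. On any directed cycle, the average of $\sigma_a$ is the average of $c_a-\lambda^*$, which is at least $\bar\lambda-\lambda^*$. So $F$ is now acyclic.

Call a node $u$ \emph{active} if two directed paths in $F$ from $u$ to a common node have different numbers of arcs. One breadth-first search from each node finds all active nodes in time $O(nm)$. Let $h_{uv}(\lambda)$ be the least cost of a $u$--$v$ path in $F$ at $\lambda$. For active $u$, let $\beta(u)$ be the distance from $\lambda^*$ to the nearest breakpoint of any of the functions $h_{uv}$.

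Choose an active node $u$ uniformly at random. Dynamic programming gives, for all $v$ and $k$, the cheapest $u$--$v$ path with exactly $k$ arcs. Lower envelopes then give all $O(n^2)$ breakpoints of the functions $h_{uv}$ in sorted order. This takes time $O(n\,\SP)$. Locate $\lambda^*$ among them by binary search, and prune at the nearest breakpoint on each side. Unless $\lambda^*$ has been found, the new set $F'$ has $\sigma_a<\beta(u)/n^2$.

We claim that every active $u'$ with $\beta(u')\ge\beta(u)$ becomes inactive. Otherwise $F'$ has two $u'$--$v$ paths with different numbers of arcs. Let $P_0$ be a cheapest $u'$--$v$ path in $F$ at $\lambda^*$. One of the two paths, say $P$, differs from $P_0$ in its number of arcs. At $\lambda^*$ their costs differ by at most $\sigma(P)<\beta(u)$, so their cost lines cross at distance less than $\beta(u)$ from $\lambda^*$. But within this distance $h_{u'v}$ has no breakpoint, so it coincides with the line of $P_0$. This is a contradiction.

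With probability at least $\frac12$, at least half of the active nodes become inactive. So we expect $O(\log n)$ repetitions, each of cost $O(n\,\SP\log n)$. \qed
\end{proof}

\subsection{Unbalanced Cycles}

From now on $F\subseteq F_0$. If $u$ reaches $v\ne u$ in $F_0$, let $\ell(u,v)$ be the number of arcs of any directed $u$--$v$ path in $F_0$, and let $d(u,v)$ be the least $c$-cost of such a path. Put $\ell(v,u):=-\ell(u,v)$ and $d(v,u):=-d(u,v)$. We tabulate these numbers once, in time $O(nm)$.

The \emph{comparability graph} $\Gamma(F)$ is the simple undirected graph on $N$ in which two nodes are adjacent if one reaches the other in $F$. We never construct it explicitly. For a walk $C$ in $\Gamma(F)$, let $\ell(C)$ and $d(C)$ be the sums over its steps. A closed walk is \emph{unbalanced} if $\ell(C)\ne0$; it then contains an unbalanced cycle. For an unbalanced cycle put $\lambda_C:=d(C)/\ell(C)$. Let $g(F)$ be the least number of nodes of an unbalanced cycle.

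Call a digraph \emph{graded} if there is a function $\phi$ with $\phi(v)=\phi(u)+1$ for all its arcs $(u,v)$. This can be tested, and $\phi$ found, in linear time. The set $F$ is graded exactly when $\Gamma(F)$ has no unbalanced cycle. In that case all $b$-flows on $F$ have the same value $|y|$, so $h_F$ is affine and one evaluation determines $\lambda^*$. Our aim is therefore to destroy all unbalanced cycles.

\begin{lemma}\label{lem:kill}
If pruning at $\lambda_0$ produces $F'$, then every unbalanced cycle $C$ of $\Gamma(F')$ has $|\lambda_C-\lambda^*|<|\lambda_0-\lambda^*|$.
\end{lemma}
\begin{proof}
If $P$ is a directed $u$--$v$ path in $F'$, then
\[
0\le d(u,v)-\lambda^*\ell(u,v)-\pi^*(u)+\pi^*(v)\le\sigma(P)<|\lambda_0-\lambda^*|/n .
\]
Summing with signs around $C$ gives $|d(C)-\lambda^*\ell(C)|<|\lambda_0-\lambda^*|$, and $|\ell(C)|\ge1$. \qed
\end{proof}

The next two lemmas show that work is cheap when $g(F)$ is large. Call $U\subseteq N$ a \emph{separator} if no arc of $F$ enters $U$ from outside and $F-U$ is graded. Put $\kappa(U):=|U|+b^+(U)$. The set $N$ is a separator, and $\kappa(N)\le2n$.

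\begin{lemma}\label{lem:separator}
If $F$ is not graded, a separator $U$ with $\kappa(U)=O(n\log n/g(F))$ can be found in time $O((m+n)\log n)$.
\end{lemma}
\begin{proof}
Fix $\varepsilon\in(0,1]$. We keep a set $N'$, initially $N$, that no arc of $F$ leaves. Pick $r\in N'$, and let $Z$ be the set of nodes reachable from $r$, including $r$. Let $Y$ be the set of nodes of $N'\setminus Z$ that reach $Z$. While $\kappa(Y)>\varepsilon\kappa(Z)$, replace $Z$ by the set of nodes reachable from $Z\cup Y$, and update $Y$. Then add $Y$ to $U$ and delete $Z\cup Y$ from $N'$. No arc leaves the new $N'$. Repeat until $N'$ is empty.

Every scanned node is deleted, so this takes linear time. No arc leaves any of the final sets $Z$. Hence no arc enters $U$, and $F-U$ is the disjoint union of the digraphs $F[Z]$. Also $\kappa(U)\le2\varepsilon n$.

Each replacement multiplies $\kappa(Z)$ by more than $1+\varepsilon$. So each $Z$ is replaced $j=O(\varepsilon^{-1}\log n)$ times, and each $v\in Z$ is joined to $r$ by a walk of at most $2j+1$ edges in $\Gamma(F)$. Let $\phi(v)$ be the $\ell$-value of this walk from $r$ to $v$. An arc of $F[Z]$ closes a walk of at most $4j+3$ edges with two of these walks. If $4j+3<g(F)$, the closed walk is balanced, so $\phi$ grades $F[Z]$. Thus $U$ is a separator once $\varepsilon$ exceeds a suitable constant times $\log n/g(F)$. Try $\varepsilon=2^{-i}$ for $0\le i\le\lceil\log_2n\rceil$, and return the lightest separator among the results and $N$. \qed
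\end{proof}

\begin{lemma}\label{lem:cheap}
Let $F$ be not graded and let $U$ be a separator. Each of the following takes time $O(\kappa(U)\,\SP)$.
\begin{enumerate}[(i)]
\item Evaluating $h_F(\lambda')$, given an optimal integral flow $y$ and an optimal potential $\pi$ for some $\lambda$.
\item Finding an unbalanced cycle $C$ of $\Gamma(F)$ of least weight $\omega(C):=\sum_{v\in C}\omega_v$, given node weights $\omega>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Remove from $y$ the $b^+(U)$ units that start in $U$, tracing one path at a time. As $F$ is acyclic and no arc enters $U$, no flow remains on arcs with tail in $U$. Let $\phi$ grade $F-U$, and put $\pi':=\pi+(\lambda'-\lambda)\phi$ outside $U$. The reduced costs in $F-U$ for $(\lambda',\pi')$ equal those for $(\lambda,\pi)$. In reverse topological order, choose $\pi'(u)$ for $u\in U$ so that the arcs leaving $u$ have non-negative reduced cost. All reduced costs are now non-negative, and they vanish on the remaining flow. So $b^+(U)$ shortest path augmentations finish the evaluation.

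(ii) A directed path that starts outside $U$ stays outside $U$, so every unbalanced cycle meets $U$. For each $r\in U$, compute a shortest path tree of $\Gamma(F)$ from $r$. Let $\dist(v)$ be the weight of the tree path to $v$, not counting $r$, and let $\psi(v)$ be its $\ell$-value.

This takes time $O(\SP)$. All edges into $v$ cost $\omega_v$, so the key of $v$ in Dijkstra's algorithm is final when $v$ is first discovered. When a node is extracted, we search forwards and backwards from it in $F$, skipping nodes already searched in the same direction.

Call $(u,v)$ a \emph{conflict} if both nodes are in the tree, $u$ reaches $v$ in $F$, and $\psi(u)+\ell(u,v)\ne\psi(v)$. The fundamental cycle of a conflict is unbalanced and weighs at most $\omega_r+\dist(u)+\dist(v)$. Conversely, every unbalanced cycle through $r$ contains a conflict, and weighs at least this amount for that conflict. So it suffices to find a conflict minimizing $\dist(u)+\dist(v)$.

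For each $v$, consider the pairs $(\dist(u),\psi(u)+\ell(u,v))$ over all $u$ that reach $v$ or equal $v$, where $\ell(v,v):=0$. Keep the pair with least first entry, and the best pair whose second entry differs from that one's. These two pairs can be propagated in topological order in linear time, and they determine the best conflict ending at $v$. \qed
\end{proof}

\subsection{Random Rounds}

Let $L:=\lceil\log_2n\rceil+3$. A \emph{random weight vector} has independent entries $\omega_v=\max(1,L-J_v)$, where $\Pr[J_v=j]=2^{-j-1}$ for $j\ge0$. Then
\begin{equation}\label{eq:weights}
\Pr[\omega_v=1\text{ for some }v]\le\tfrac14,\qquad \Pr[\omega_v=i-1]\ge\tfrac12\Pr[\omega_v=i]\quad(2\le i\le L).
\end{equation}
Starting from $F_0$ and one evaluation, we repeat the following \emph{round} until $F$ is graded or $\lambda^*$ is found.
\begin{enumerate}
\item Find a separator $U$ by Lemma~\ref{lem:separator}.
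\item Draw a random weight vector $\omega$, and find a lightest unbalanced cycle $C(\omega)$ by Lemma~\ref{lem:cheap}(ii).
\item Prune at $\lambda_{C(\omega)}$, using Lemma~\ref{lem:cheap}(i) for the evaluations.
\end{enumerate}
A round takes time $O(n\,\SP\log^2n/g(F))$.

Let $D(F,\omega)$ be the least weight of an unbalanced cycle of $\Gamma(F)$, or $nL+1$ if there is none. Our measure of progress is
\[
\Phi(F):=\Ex_\omega[D(F,\omega)].
\]
It lies in $[1,nL+1]$, and $\Phi(F)\le L\,g(F)$ if $F$ is not graded. Let $F'$ be the result of a round; for the analysis put $F':=\varnothing$ if the round finds $\lambda^*$.

\begin{lemma}\label{lem:progress}
Conditional on everything before the round, $\Ex[\ln\Phi(F')-\ln\Phi(F)]\ge1/(32\,\Phi(F))$.
\end{lemma}
\begin{proof}
Let $\tilde\omega$ be an independent copy of $\omega$. By symmetry, with probability at least $\frac12$ we have $|\lambda_{C(\tilde\omega)}-\lambda^*|\ge|\lambda_{C(\omega)}-\lambda^*|$. By Lemma~\ref{lem:kill}, $C(\tilde\omega)$ then has an edge outside $\Gamma(F')$.

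Fix $F'$. Let $\Omega$ be the set of weight vectors $\tilde\omega$ with all entries at least $2$ for which $C(\tilde\omega)$ has an edge outside $\Gamma(F')$. By~\eqref{eq:weights}, the expectation of $\Pr[\Omega]$ over $F'$ is at least $\frac14$. Fix a linear order of the edges of $\Gamma(F)$. For $\tilde\omega\in\Omega$, let $uv$ be the first edge of $C(\tilde\omega)$ outside $\Gamma(F')$, and obtain $\tilde\omega^-$ by lowering $\tilde\omega_u$ and $\tilde\omega_v$ by one. Then $D(F,\tilde\omega^-)=D(F,\tilde\omega)-2$, and $C(\tilde\omega)$ is still a lightest unbalanced cycle.

We claim that \emph{every} lightest unbalanced cycle of $\Gamma(F)$ for $\tilde\omega^-$ uses the edge $uv$. It contains both $u$ and $v$, since otherwise it would weigh at least $D(F,\tilde\omega)-1$. If $uv$ were a chord, it would split the cycle into two lighter cycles, at least one of them unbalanced. This proves the claim.

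The claim has two consequences. First, $D(F',\tilde\omega^-)\ge D(F,\tilde\omega^-)+1$, as the weights are integers. Second, the map $\tilde\omega\mapsto\tilde\omega^-$ is injective on $\Omega$. Indeed, if $\tilde\omega_1^-=\tilde\omega_2^-$, then each of $C(\tilde\omega_1)$ and $C(\tilde\omega_2)$ contains both selected edges. Each selected edge is the first of its cycle outside $\Gamma(F')$, so the two are equal, and $\tilde\omega_1=\tilde\omega_2$.

By~\eqref{eq:weights}, the image of $\Omega$ has probability at least $\frac14\Pr[\Omega]$. Since $D(F',\cdot)\ge D(F,\cdot)$ everywhere, $\Phi(F')\ge\Phi(F)+\frac14\Pr[\Omega]$. Using $\ln(1+s)\ge s/2$ for $s\in[0,1]$, we get
\[
\ln\Phi(F')-\ln\Phi(F)\ \ge\ \frac{\Pr[\Omega]}{8\,\Phi(F)} .
\]
Taking the expectation over $F'$ proves the lemma. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:root}]
Apply Lemma~\ref{lem:paths}, and then perform rounds. By Lemma~\ref{lem:kill}, each round finds $\lambda^*$ or destroys $C(\omega)$, and in the latter case it deletes an arc. So there are at most $m$ rounds, and at the end $\lambda^*$ is known or is given by one more evaluation.

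A round that starts with $F$ takes time $O(n\,\SP\log^3n/\Phi(F))$, because $\Phi(F)\le L\,g(F)$. By Lemma~\ref{lem:progress}, the expected sum of $1/\Phi(F)$ over all rounds is at most $32\ln(nL+1)$. The expected total time is therefore $O(n\,\SP\log^4n)$. \qed
\end{proof}

\paragraph{Open Questions.}
Random bits are used only in Theorem~\ref{th:root}. A deterministic $\tilde O(nm)$ algorithm for that problem would make Theorem~\ref{th:main} deterministic, and we do not have one. We also do not know whether the bound $O(n\,\SP)$, which holds for games with non-empty core, extends to all matching games.

\appendix

\section{Omitted Proofs}\label{app:proofs}

\paragraph{The matching polytope of $H$.}
Edmonds~\cite{Edm65} proved that the matching polytope is described by $p'\ge0$, the degree constraints $p'(\delta(v))\le1$, and the constraints $p'(E(Y))\le(|Y|-1)/2$ for odd node sets $Y$. Suppose that each component of $H$ has at most one cycle, and that these cycles are odd. Let $p'\ge0$ satisfy the degree constraints and $p'(C)\le(|C|-1)/2$ for each cycle $C$.

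We verify the constraint for $Y$ by induction on $|Y|$. If $H[Y]$ has an isolated node, use the degree constraints of the other nodes. If it has a node of degree one, delete this node and its neighbour, which loses at most $1$. Otherwise $H[Y]$ is a disjoint union of cycles of $H$, and we add their constraints.

\paragraph{Size of the numbers.}
The number of operations is polynomial in $n$ on every run, since each repetition in Lemma~\ref{lem:paths} and each round deletes an arc.

In Section~\ref{sec:leastcore}, $q=O(n^2)$. A search at most doubles the common denominator of $w$, $x$ and $z$, and it changes each entry of $x$ and $z$ by at most $2x_r$.

We use the algorithm of Theorem~\ref{th:yto} at most twice. It performs $O(n)$ contractions, each of which multiplies the common denominator by an integer of size $O(n)$. Its other numbers are path costs, and differences of path costs divided by such integers.

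In Section~\ref{sec:root}, each pruning point $\lambda_0$ is $\bar\lambda$, or an integer combination of the costs divided by a non-zero integer of absolute value at most $n^2$. It is computed afresh from the costs. The bisection points add only a further denominator of size $n^{O(1)}$. Potentials are integer combinations of the costs and the evaluation points, and each update increases the largest magnitude present by at most a factor $n^{O(1)}$. A common denominator is that of the data times $\operatorname{lcm}(1,\dots,n^{O(1)})$. So all numbers have polynomial encoding length.

\section{Example of a Game in Which the Equation Matters}\label{app:example}

Take a triangle with edges of weight $6$ and a triangle with edges of weight $3$, and join them by one edge of weight $1$. Then $\nu(V)=10$. There is a settled $(3,1)$-state in which both triangles are blossoms, $p=0$ and $\xi\equiv1$. Let $x_1$ and $x_2$ be the payoffs of a node in the heavy and the light triangle. The basic forms are
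\[
x_1,\qquad x_2,\qquad 6-2x_1,\qquad 3-2x_2,\qquad x_1+x_2-1 .
\]
The leastcore is the set on which they are non-negative and $3x_1+3x_2=10$. Its smallest excess is $-\frac73$, so the core is empty.

Balancing without the equation gives $(x_1,x_2)=(2,1)$, which pays out only $9$. For $\lambda\in[1,2]$, the constraints of $P(\lambda)$ force $x_2=1$ and $x_1\le3-\lambda/2$, so the largest total is $12-3\lambda/2$. This equals $10$ at $\lambda^*=\frac43$. The nucleolus therefore pays $\frac73$ to each node of the heavy triangle and $1$ to each node of the light one.

\end{document}
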